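\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\Large\bf Phase transitions due to resonances in the $\mathcal N=2^*$ matrix model:\\[2pt]
analyticity, thresholds, and irrational exponents}
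\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine the phase diagram of the planar matrix model of $\mathcal N=2^*$ super Yang--Mills theory on a four-sphere. At finite radius there is no phase transition. At infinite radius we prove the conjecture of Russo and Zarembo that the free energy is singular at an infinite sequence of couplings and analytic in between. The $n$-th transition has order $1+\pi/\arccos\frac1{n+1}$, which equals $4$ for $n=1$ and is an irrational number between $3$ and $4$ for every $n\geq2$. The main tools are a maximum principle for the sign-changing kernel of the model and a convergent expansion at each resonance.
\end{abstract}

\section{Motivation and Setup}

This paper concerns an infinite cascade of phase transitions in a one-dimensional gas of repelling particles held in a harmonic trap. The gas comes from gauge theory, where it is used to follow a massive theory all the way from weak to strong coupling. The familiar transition of large-$N$ matrix models is of third order and accompanies the opening of a gap in the support \cite{GW}. Here no gap ever opens. The singularities appear instead whenever the length of the support is a multiple of a length scale in the interaction. Below we recall the model, pass to its two variational limits, and state our results.

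\paragraph{Resonances in a matrix model.}
Pestun \cite{P} reduced the partition function of $SU(N)$ $\mathcal N=2^*$ theory, with mass $M$ and 't~Hooft coupling $\lambda$, on a sphere of radius $R$ to an integral over $N$ eigenvalues. Put $m=MR$ and $\kappa=8\pi^2/\lambda$. With the instanton factor omitted, as is customary at large $N$, the integral is
\begin{equation}\label{e:Z}
\int_{\sum a_j=0}\exp\Big(-\kappa N\sum_ja_j^2-\sum_{i<j}V_m(a_i-a_j)\Big)\rmd a,
\end{equation}
where
\[
V_m(x)=-\log\frac{x^2H(x)^2}{H(x-m)H(x+m)},\qquad H(x)=\prod_{l\geq1}\Big(1+\frac{x^2}{l^2}\Big)^l\rme^{-x^2/l}.
\]
Two eigenvalues at distance $m$ are in resonance: they correspond to a massless particle. Russo and Zarembo \cite{RZ1,RZ2} predicted that, for $m=\infty$ and only then, a phase transition takes place each time the support of the eigenvalues becomes long enough to hold one more resonance.

\paragraph{Setup: the planar limit.}
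As in those works, the planar model is the problem of minimizing
\begin{equation}\label{e:E}
\E(\rho)=\kappa\int x^2\rmd\rho(x)+\frac12\iint V(x-y)\,\rmd\rho(x)\rmd\rho(y)
\end{equation}
over probability measures on $\R$ with finite second moment, with $V=V_m$. We write $\F(\kappa)=\inf\E$ for the free energy. All our theorems are statements about \eqref{e:E}.

\paragraph{The limit of infinite radius.}
The asymptotics of the Barnes function give $\log H(x)=-\frac12x^2\log x^2+(\frac12-\gamma_E)x^2+\rmO(\log(2+|x|))$, with Euler's constant $\gamma_E$. Hence, for $m\geq2$,
\[
m^{-2}V_m(mx)=V_\infty(x)-2\log m+1-2\gamma_E-m^{-2}\log x^2+\rmO\big(m^{-2}\log(m(2+|x|))\big),
\]
where
\begin{equation}\label{e:Vinf}
V_\infty(x)=x^2\log x^2-\tfrac12(x+1)^2\log(x+1)^2-\tfrac12(x-1)^2\log(x-1)^2.
\end{equation}
The model at infinite radius is \eqref{e:E} with $V=V_\infty$; the resonant distance is now $1$. One has $V_\infty=-(1-|x|)_+*\log x^2-3$, so this is also the logarithmic gas of uniformly charged, penetrable rods of unit length. Each of our potentials is bounded below by $-C\log(2+|x|)$, so that $\F$ is finite and concave.

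\paragraph{The phase diagram.}
Our first result excludes transitions on a finite sphere.

\begin{theorem}[Finite radius]\label{t:1}
Let $V=V_m$, $0<m<\infty$. For every $\kappa>0$, $\E$ has a unique minimizer, and its support is an interval $[-\mu(\kappa),\mu(\kappa)]$. The functions $\mu$ and $\F$ are real analytic on $(0,\infty)$, and $\mu'<0$.
\end{theorem}

For the second result, define
\begin{equation}\label{e:nu}
\nu_n=\frac1\pi\arccos\frac1{n+1}\in\big[\tfrac13,\tfrac12\big),\qquad p_n=1+\frac1{\nu_n}\in(3,4],\qquad n\geq1.
\end{equation}

\begin{theorem}[Infinite radius and the cascade of transitions]\label{t:2}
Let $V=V_\infty$.
\begin{itemize}
\item[(i)] For every $\kappa>0$, $\E$ has a unique minimizer, and its support is an interval $[-\mu(\kappa),\mu(\kappa)]$. The function $\mu$ is a decreasing homeomorphism of $(0,\infty)$, and $\lambda=\pi^2(2\mu+1)^2+\rmO(1)$ as $\lambda\to\infty$.
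\item[(ii)] Define $\kappa_n$ by $2\mu(\kappa_n)=n$. Then $\mu$ and $\F$ are real analytic on $(0,\infty)\setminus\{\kappa_1,\kappa_2,\dots\}$. On all of $(0,\infty)$ we have $\mu\in C^1$, $\F\in C^3$, and
\begin{equation}\label{e:id}
\F'''=2(\mu')^2.
\end{equation}
\item[(iii)] For each $n\geq1$ there is $A_n>0$ such that, as $s\to0$ from either side,
\[
\mu'(\kappa_n+s)=-A_n|s|^{\frac1{2\nu_n}-1}\big(1+\rmO(|s|)\big),\qquad
\F'''(\kappa_n+s)=2A_n^2|s|^{p_n-3}\big(1+\rmO(|s|)\big).
\]
In particular, $\F'''$ is not differentiable at any $\kappa_n$.
\item[(iv)] At $\kappa=\kappa_n$, the minimizer has near $\pm\mu$ a density asymptotic to $C_n(\mu-|x|)^{\nu_n-1}$, with $C_n>0$.
\end{itemize}
\end{theorem}

\begin{remark}[Order of the transitions]
By (iii), $\F$ is a quadratic polynomial plus a nonzero multiple of $\sgn(s)|s|^{p_n}$, up to higher-order terms. We find $p_1=4$, $p_2\approx3.552$, $p_3\approx3.383$, and $p_n\to3$. The fourth derivative has a finite jump at $\kappa_1$ only; at all later thresholds the one-sided difference quotients of $\F'''$ diverge. For $n\geq2$, $p_n$ is irrational, since the cosine of a rational multiple of $\pi$ takes no rational values other than $0,\pm\frac12,\pm1$.
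\end{remark}

\begin{remark}[A consistency check]
For $\kappa>\kappa_1$, the explicit solution in \cite{RZ1} gives $\F'=-2\sum_l\sigma_1(l)(-\rme^{-\kappa})^l$, where $\sigma_1$ is the sum of divisors. By (iii), $\sum_l l^2\sigma_1(l)(-\rme^{-\kappa})^l$ must vanish at $\kappa_1$. Numerically this happens at $\lambda\approx35.425$, the critical coupling reported in \cite{Z}.
\end{remark}

\paragraph{Comparison with prior work.}
The semicircular limit at strong coupling was found in \cite{BRZ}. Russo and Zarembo \cite{RZ1} solved the case $m=\infty$, $2\mu<1$ in elliptic functions, located the first transition, and proposed the infinite sequence on numerical evidence. In \cite{RZ2} they drew the phase diagram in the $(\lambda,m)$-plane and argued that the first transition is of fourth order. The relation $2\mu+1\approx\sqrt\lambda/\pi$ was obtained by strong-coupling expansions in \cite{CGZ,Z}. Closest to our analysis is Zarembo's paper \cite{Z}. It organizes the higher phases along chains of points at unit distance, as we do, and derives the exponent in (iv) under the assumption of a power law. Russo, Wid\'en, and Zarembo \cite{RWZ} carried the strong-coupling expansion to third order, where the singularities become visible, and computed critical indices from it.

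These works take a single interval as an ansatz, and beyond the first phase their arguments are formal or numerical. To our knowledge there was no proof of the cascade, of analyticity between the thresholds, or of analyticity at finite radius. We claim no priority for exponents that follow from the formal calculations. We note, however, that the higher transitions have also been described as being of fourth order \cite[\S5]{RZ3}, which Theorem~\ref{t:2} rules out. The truncation arguments below are in the tradition of Dirichlet forms, and the identities in Lemma~\ref{l:mom} are a version of Krein's relation between the mass, length, and type of a string \cite{DM}. We prove what we need directly.

\section{The linear problem on an interval}\label{s:lin}

On its support, a minimizer solves a linear equation. We therefore prescribe the support, solve that equation, and read off $\kappa$ from the mass of the solution.

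Let $k=-\frac12V''$ and $\hat f(\xi)=\int\rme^{-\rmi\xi x}f(x)\rmd x$. Summing $\log(1+x^2/l^2)=2\int_0^\infty\rme^{-l\xi}(1-\cos x\xi)\,\rmd\xi/\xi$ over $l$ gives
\[
\log H(x)=\int_0^\infty\frac{1-\cos x\xi-x^2\xi^2/2}{\xi(\cosh\xi-1)}\,\rmd\xi,
\]
and therefore
\[
V_m(x)=-\log x^2+2\int_0^\infty b(\xi)\frac{\cos x\xi-1}{\xi}\,\rmd\xi+\text{const},\qquad b(\xi)=\frac{1-\cos m\xi}{\cosh\xi-1}\in[0,m^2].
\]
Consequently,
\begin{equation}\label{e:k}
\hat k_m(\xi)=\pi|\xi|\big(1+b(\xi)\big),\qquad k_\infty(x)=\log|1-x^{-2}|,\qquad\hat k_\infty(\xi)=2\pi\frac{1-\cos\xi}{|\xi|}.
\end{equation}
Let $\sigma$ be the difference of two probability measures of finite energy. The classical formula $-\iint\log|x-y|\,\rmd\sigma\rmd\sigma=\int_0^\infty|\hat\sigma|^2\rmd\xi/\xi$ yields, for both potentials,
\begin{equation}\label{e:pos}
\frac12\iint V(x-y)\,\rmd\sigma\rmd\sigma=\frac1\pi\int_0^\infty\hat k(\xi)|\hat\sigma(\xi)|^2\frac{\rmd\xi}{\xi^2}>0\qquad\text{if }\sigma\neq0.
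\end{equation}

We call a finite, even, nonnegative measure $\omega$ an \emph{equilibrium charge} of $J=(-\mu,\mu)$ if its support is $\bar J$, if $V*\omega$ is continuous, and if, as distributions,
\begin{equation}\label{e:charge}
k*\omega=1\ \text{ in }J,\qquad k*\omega\leq1\ \text{ in }\R.
\end{equation}

\begin{lemma}[From charges to minimizers]\label{l:min}
If $\omega$ is an equilibrium charge of mass $\tau$, then $\rho=\omega/\tau$ is the unique minimizer of $\E$ for $\kappa=1/\tau$.
\end{lemma}
\begin{proof}
The even function $U=\kappa x^2+V*\rho$ has $U''=2\kappa(1-k*\omega)$. It is thus convex on $\R$ and constant on $\bar J$, where it takes its minimum. For a competitor $\rho+\sigma$ of finite energy, $\E(\rho+\sigma)-\E(\rho)=\int U\rmd\sigma+\frac12\iint V\rmd\sigma\rmd\sigma$. The first term is nonnegative, and \eqref{e:pos} applies to the second.
\end{proof}

If $\chi(\kappa)$ is the second moment of the minimizer, then $\chi(\kappa)$ is a supergradient of the concave function $\F$. Hence
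\begin{equation}\label{e:Fprime}
\F'=\chi\qquad\text{on any open interval on which $\chi$ is continuous.}
\end{equation}

For either potential we shall construct symmetric bilinear forms $B_J$ on real polynomials, indexed by intervals $J=(\alpha,\beta)$. Informally, $B_J(f,g)=\int g\,\omega_f$, where $\omega_f$ is supported in $\bar J$ and solves $k*\omega_f=f$ in $J$. These forms have two evident properties:
\begin{itemize}
\item[(B1)] $B_{\iota(J)}(f,g)=B_J(f\circ\iota,g\circ\iota)$ for every isometry $\iota$ of $\R$;
\item[(B2)] $B_J(f,f)$ is positive for $f\neq0$ and nondecreasing in $J$.
\end{itemize}
We abbreviate $B_{ij}(\mu)=B_{(-\mu,\mu)}(x^i,x^j)$, $\tau=B_{00}$, $\kappa=1/\tau$, $\chi=B_{02}/\tau$, and denote $\rmd/\rmd\mu$ by a dot.

\begin{lemma}[Moment identities]\label{l:mom}
Assume (B1) and (B2), and let $\mu$ range over an open set on which $B_{(\alpha,\beta)}$ is smooth in $(\alpha,\beta)$ near $(-\mu,\mu)$. Then
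\begin{equation}\label{e:cs}
\dot\tau>0,\qquad\dot\tau\,\dot B_{11}\geq\tau^2.
\end{equation}
If, in addition, the form $\partial_\beta B$ has rank at most one, then
\begin{equation}\label{e:chi}
\frac{\rmd\chi}{\rmd\kappa}=-2B_{11},\qquad\frac{\rmd B_{11}}{\rmd\kappa}=-\Big(\frac{\rmd\mu}{\rmd\kappa}\Big)^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $P_{ij}=\partial_\beta B(x^i,x^j)$ at $(-\mu,\mu)$. By (B2), $P$ is positive semidefinite. Reflection gives $\partial_\alpha B(x^i,x^j)=-(-1)^{i+j}P_{ij}$, so $\dot B_{ij}=2P_{ij}$ for even $i+j$. Translation gives $(\partial_\alpha+\partial_\beta)B(f,g)=B(f',g)+B(f,g')$, so that
\[
2P_{01}=\tau,\qquad2P_{12}=B_{02}+2B_{11}.
\]
Now \eqref{e:cs} follows from $P_{01}^2\leq P_{00}P_{11}$. In the rank-one case this is an equality, and $P_{01}P_{02}=P_{00}P_{12}$. Thus $\dot\tau\dot B_{11}=\tau^2$ and $\tau\dot B_{02}=\dot\tau(B_{02}+2B_{11})$. Since $\dot\kappa=-\dot\tau/\tau^2$, these two identities are \eqref{e:chi}.
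\end{proof}

\section{Finite radius --- positivity and a free-boundary formulation}\label{s:fin}

Let $k=k_m$, $m<\infty$. Let $\mathcal H_J$ be the space of functions in $H^{1/2}(\R)$ that vanish outside $J$; it is the closure of $C_c^\infty(J)$. By \eqref{e:k}, the form $\K(\omega)=\frac1{2\pi}\int\hat k|\hat\omega|^2$ is the square of an equivalent norm on $\mathcal H_J$. Set
\[
B_J(f,f)=\max_{\omega\in\mathcal H_J}\Big(2\int f\omega-\K(\omega)\Big).
\]
The maximizer $\omega_f$ is the unique solution in $\mathcal H_J$ of $k*\omega=f$ in $J$, and $B_J(f,g)=\int g\,\omega_f$. Properties (B1) and (B2) hold.

\subsection{A maximum principle}

For large $m$ the kernel $k$ changes sign, and it is not clear that $\omega_1$ is positive. The key is that $\hat k$ is a quotient of the symbols of two jump processes:
\[
\hat k=\pi\frac{\psi_1}{\psi_2},\qquad\psi_1(\xi)=\xi\coth\xi-\frac{\xi\cos m\xi}{\sinh\xi},\qquad\psi_2(\xi)=\tanh\frac{|\xi|}2.
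\]
Indeed, the standard integrals
\[
\xi\coth\xi-1=\frac\pi4\int_\R\frac{1-\cos\xi y}{\sinh^2(\pi y/2)}\rmd y,\qquad\frac\xi{\sinh\xi}=\frac\pi4\int_\R\frac{\cos\xi y}{\cosh^2(\pi y/2)}\rmd y
\]
show that $\psi_1(\xi)=\int(1-\cos\xi y)\,\jmath(y)\rmd y$, with
\[
\jmath(y)=\frac\pi4\sinh^{-2}\frac{\pi y}2+\frac\pi8\sum_\pm\cosh^{-2}\frac{\pi(y\pm m)}2>0.
\]
Moreover, $1-\psi_2=2/(1+\rme^{|\xi|})$ is convex on $(0,\infty)$ and decreases from $1$ to $0$. By P\'olya's criterion it is the Fourier transform of an even probability density $\vartheta$.

\begin{proposition}[Positivity at finite radius]\label{p:posfin}
For $J=(-\mu,\mu)$, the function $\omega_1$ is an equilibrium charge.
\end{proposition}
\begin{proof}
For $0<\eps\leq1$, let $\psi_{1,\eps}=\int_{|y|>\eps}(1-\cos\xi y)\jmath(y)\rmd y$ and $\hat k_\eps=\pi\psi_{1,\eps}/\psi_2$, with associated form $\K_\eps$. Write $\mathcal L_{1,\eps}$, $\mathcal L_1$, $\mathcal L_2$ for the operators with symbols $\psi_{1,\eps}$, $\psi_1$, $\psi_2$. The symbol $\hat k_\eps$ is bounded, is bounded below outside any neighborhood of $0$, and increases to $\hat k$ as $\eps\downarrow0$. Since $|\hat\omega|^2\leq|J|\,\|\omega\|_2^2$, we have $\K_\eps(\omega)\geq c\|\omega\|_2^2$ on $L^2(J)$, with $c>0$ independent of $\eps$.

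Let $\omega_\eps$ maximize $2\int\omega-\K_\eps(\omega)$ among \emph{nonnegative} $\omega\in L^2(J)$, and put $w=k_\eps*\omega_\eps\in L^2(\R)$. Then, almost everywhere, $w\geq1$ in $J$, and $w=1$ where $\omega_\eps>0$. Hence $g=(w-1)_+$ satisfies $g\omega_\eps=0$. Using $\mathcal L_2w=\pi\mathcal L_{1,\eps}\omega_\eps$ we find
\begin{align*}
\langle\mathcal L_2g,g\rangle&\leq\frac12\iint\vartheta(x-y)\big(w(x)-w(y)\big)\big(g(x)-g(y)\big)=\langle\mathcal L_2w,g\rangle\\
&=-\pi\iint_{|x-y|>\eps}\jmath(x-y)\,\omega_\eps(y)g(x)\leq0.
\end{align*}
So $g=0$. Thus $w\leq1$ in $\R$, $w=1$ in $J$, and $\pi\mathcal L_{1,\eps}\omega_\eps=w-\vartheta*w\geq0$ in $J$.

From $\K_\eps(\omega_\eps)=\int\omega_\eps$ we see that $\omega_\eps$ is bounded in $L^2(J)$. Let $\omega\geq0$ be a weak limit as $\eps\to0$. By Fatou's lemma, $\omega\in\mathcal H_J$. Testing with smooth functions, we obtain \eqref{e:charge}, and also $\mathcal L_1\omega\geq0$ in $J$. In particular $\omega=\omega_1$, which is even and nonzero. If $\omega$ vanished on an open subinterval of $J$, then $\mathcal L_1\omega=-\jmath*\omega<0$ there, a contradiction. Finally, $V*\omega$ is continuous because $V\in L^2_{\rm loc}$.
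\end{proof}

\subsection{Moving the free boundary}

As in the free-boundary formulation of \cite[\S4.1]{SS}, we pull the support back to a fixed interval, so that its length becomes a parameter in the kernel.

\begin{proof}[Proof of Theorem \ref{t:1}]
Let $J=(c-\mu,c+\mu)$ and $\omega(c+\mu t)=\tilde\omega(t)$, with $\tilde\omega\in\mathcal H_{(-1,1)}$. Then $\int f\omega=\mu\int f(c+\mu t)\tilde\omega(t)\rmd t$ and
\[
\K(\omega)=\frac12\int|\xi|\,|\hat{\tilde\omega}|^2\rmd\xi+\mu^2\iint k_{\rm reg}\big(\mu(t-t')\big)\tilde\omega(t)\tilde\omega(t')\,\rmd t\rmd t',\qquad\hat k_{\rm reg}=\pi|\xi|b(\xi).
\]
Since $b$ decays exponentially, $k_{\rm reg}$ is analytic in a strip. We therefore have an analytic family of coercive forms on a fixed space, and $B_J$ is analytic in $(c,\mu)$. From $0\leq b\leq m^2$ we also see that $\tau/\mu^2$ lies between two positive constants. By \eqref{e:cs}, $\mu\mapsto\kappa=1/\tau$ is an analytic diffeomorphism of $(0,\infty)$ with negative derivative. Proposition~\ref{p:posfin} and Lemma~\ref{l:min} identify the minimizer for every $\kappa$, and $\F'=B_{02}/\tau$ is analytic by \eqref{e:Fprime}.
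\end{proof}

\section{Infinite radius --- between the resonances}\label{s:inf}

From now on $k=k_\infty$. Rescaling no longer gives analyticity, because $k$ is singular at $\pm1$. We turn to a local formulation in the upper half-plane $\HH=\{z=x+\rmi y:y>0\}$.

\subsection{A Dirichlet problem with a shift}

Let $\D$ be the Hilbert space of functions on $\HH$ with square-integrable gradient, modulo constants, with inner product
\[
D(h,\phi)=\frac1\pi\int_\HH\nabla h\cdot\nabla\phi,\qquad D(h)=D(h,h).
\]
The space $C_c^\infty(\overline\HH)$ is dense in $\D$. The operators
\[
Sh(z)=h(z+1)-h(z),\qquad S^*h(z)=h(z-1)-h(z)
\]
are adjoint for $D$ and map $\D$ boundedly into $H^1(\HH)$. We have $SS^*g=2g-g(\cdot+1)-g(\cdot-1)$. Conditions on the real axis are understood for traces, almost everywhere. Define
\[
B_J(f,f)=\min\{D(h):Sh=f\text{ on }J\},\qquad\D_J=\{u\in\D:Su=0\text{ on }J\}.
\]
The minimizer $h_f$ is linear in $f$ and orthogonal to $\D_J$, and $B_J(f,g)=D(h_f,h_g)$. Properties (B1) and (B2) hold; the reflection $x\mapsto-x$ is realized by $h\mapsto-h(1-\bar z)$.

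To make the constraint homogeneous, take a real polynomial $q$ with $Sq=f$. Put $\phi_f=\zeta\re q$, where $\zeta$ is a smooth radial cutoff equal to $1$ within distance $3$ of $J$. Then $\partial_y\phi_f=0$ on $\R$. With $h=\phi_f+u$ we get
\begin{equation}\label{e:hom}
B_J(f,f)=D(\phi_f)+\min_{u\in\D_J}\big(D(u)+2\ell(u)\big),\qquad\ell(u)=-\frac1\pi\int_\HH u\,\Delta\phi_f.
\end{equation}
The functional $\ell$ does not depend on the values of $u$ within distance $3$ of $J$.

\begin{proposition}[Positivity at infinite radius]\label{p:posinf}
The interval $J=(-\mu,\mu)$ has an equilibrium charge $\omega$. It satisfies $\int f\rmd\omega=B_J(1,f)$ for all polynomials $f$, and
\begin{equation}\label{e:mult}
D(h_1,\phi)=\int S\phi\,\rmd\omega\qquad\text{for all }\phi\in C_c^\infty(\overline\HH).
\end{equation}
\end{proposition}
\begin{proof}
Let $h$ minimize $D$ under the \emph{inequality} $Sh\geq1$ on $J$. Put $w=Sh$ and $g=(w-1)_+\in H^1(\HH)$. The function $h-\frac12S^*g$ is admissible, since
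\[
S\big(h-\tfrac12S^*g\big)=w-g+\tfrac12\big(g(\cdot+1)+g(\cdot-1)\big)\geq\min(w,1)=1\quad\text{on }J.
\]
Hence $D(g)=D(w,g)=D(h,S^*g)\leq0$, and $g=0$. So $w\leq1$ everywhere, $w=1$ on $J$, and $h=h_1$.

Every $\varphi\in C_c^\infty(\R)$ agrees on $\bar J$ with $S\phi$ for some $\phi\in C_c^\infty(\overline\HH)$: cut off $\sum_{j\geq1}\varphi(x-j)$. By minimality, $D(h,\phi)\geq0$ whenever $S\phi\geq0$ on $J$. Thus $\varphi\mapsto D(h,\phi)$ is a well-defined positive functional, which is a measure $\omega$ on $\bar J$ satisfying \eqref{e:mult}. It is even by the uniqueness of $h$. Taking $\phi=\phi_f$ gives $\int f\rmd\omega=D(h_1,h_f)$.

The function $\int\big(\log|z-x'|-\log|z-x'-1|\big)\rmd\omega(x')$ also satisfies \eqref{e:mult}. Its difference from $h$ extends evenly to an entire harmonic function whose gradient is square integrable near infinity, hence to a constant. Applying $S$, we find $w=k*\omega$ on $\R$, which proves \eqref{e:charge}. The continuity of $V_\infty*\omega$ is clear.

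Finally, suppose that $\omega$ vanishes on an open interval $I\subset J$. Take $\phi\geq0$ supported in a half-disc with diameter in $I$, with nonzero trace. Then $D(w,\phi)=\int SS^*\phi\,\rmd\omega\leq0$. On the other hand, $w$ is harmonic, nonconstant, and equal to its maximum on $I$. It is smooth up to $I$ by reflection, and Hopf's lemma gives $D(w,\phi)=-\frac1\pi\int_I\phi\,\partial_yw>0$. This contradiction shows that the support is $\bar J$.
\end{proof}

\subsection{Moving the free boundary}

We now use deformations that commute with the shift. These move the two endpoints independently precisely when there is no resonance.

\begin{proposition}[Analyticity and rank one]\label{p:an}
On the set $\beta-\alpha\notin\Z$, the form $B_{(\alpha,\beta)}$ is real analytic in $(\alpha,\beta)$, and $\partial_\beta B$ has rank at most one.
\end{proposition}
\begin{proof}
Choose smooth $1$-periodic functions with $\eta_1(\alpha)=\eta_2(\beta)=1$ and $\eta_1(\beta)=\eta_2(\alpha)=0$. For small $s_1,s_2$, the diffeomorphism $\Phi=x+s_1\eta_1+s_2\eta_2$ commutes with $x\mapsto x+1$ and maps $J$ onto $(\alpha+s_1,\beta+s_2)$. In terms of $\tilde h(x,y)=h(\Phi(x),y)$, the problem on the new interval is to minimize
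\[
\frac1\pi\int_\HH\Big(\frac{\tilde h_x^2}{\Phi'}+\Phi'\tilde h_y^2\Big)\qquad\text{over }\tilde h\in\zeta\cdot(q\circ\Phi)+\D_J.
\]
The form is coercive and analytic in $(s_1,s_2)$, and $\zeta\cdot(q\circ\Phi)$ is polynomial in $(s_1,s_2)$. This proves analyticity.

Let $u$ be the minimizer in \eqref{e:hom} and $n=\lfloor\beta-\alpha\rfloor$. For $z$ in a small half-disc about $0$, put $u_j(z)=u(\beta-n+j+z)$, $0\leq j\leq n+1$. The only constraints that involve these functions are $u_0=\dots=u_n$ on the diameter, and $u_n=u_{n+1}$ on its left half. A test function that vanishes on the left half may be added either to $u_{n+1}$ or to all of $u_0,\dots,u_n$. Therefore
\[
v=u_{n+1}-\frac1{n+1}\sum_{j\leq n}u_j
\]
is a harmonic $H^1$-function with a Dirichlet condition for $x<0$ and a Neumann condition for $x>0$. Separating variables, $v=\sum_{l\geq0}v_l\re z^{l+1/2}$, and $v_0$ is a linear functional of $f$.

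Suppose that $v_0=0$. Let $\zeta_\eps$ be a cutoff equal to $1$ for $|z|\leq\eps$ and to $0$ for $|z|\geq2\eps$, with $|\nabla\zeta_\eps|\leq2/\eps$. Define $\phi(\beta+1+z)=-\zeta_\eps(z)v(z)$. Then $\phi\in\D_J$, $D(\phi)=\rmO(\eps^3)$, and $u+\phi\in\D_{(\alpha,\beta+\eps)}$. Hence
\[
B_J(f,f)\leq B_{(\alpha,\beta+\eps)}(f,f)\leq D(h_f+\phi)=B_J(f,f)+\rmO(\eps^3).
\]
So the semidefinite form $\partial_\beta B$ vanishes on the kernel of one linear functional, and its rank is at most one.
\end{proof}

\subsection{Short and long intervals}

\begin{proposition}[Limits]\label{p:lim}
We have $\tau\to0$ as $\mu\to0$. For $\mu\geq\frac12$, we have $0\leq\frac18(2\mu+1)^2-\tau\leq C$ with an absolute constant $C$.
\end{proposition}
\begin{proof}
For small $\mu$, let $h$ equal $1$ for $|z-1|\leq\mu$ and $0$ for $|z-1|\geq\frac12$, and let it be affine in $\log|z-1|$ in between. Then $Sh=1$ on $(-\mu,\mu)$, so $\tau\leq D(h)=1/\log\frac1{2\mu}$.

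For the second claim, let $a=\mu+\frac12\geq1$ and translate the interval to $J=(-a,a-1)$. The function $h_*=\re(z-\sqrt{z^2-a^2})$ equals $x$ on $(-a,a)$, so it is admissible. Integration by parts gives
\[
D(h_*,\phi)=\frac1\pi\int_{-a}^a\frac{x\,\phi(x)}{\sqrt{a^2-x^2}}\,\rmd x\quad(\phi\in\D),\qquad D(h_*)=\frac{a^2}2.
\]
With $u=h_*-h_1\in\D_J$ we have $\frac12a^2-\tau=D(u)=D(h_*,u)$. The trace of $u$ on $(-a,a)$ is $1$-periodic, and we normalize its mean over a period to be zero. The trace and Poincar\'e inequalities on $\lfloor2a\rfloor$ disjoint unit squares give $a\|u\|_{L^4(0,1)}^2\leq CD(u)$.

The weight $x/\sqrt{a^2-x^2}$ is increasing, and its modulus is at most $\sqrt{a/(a-|x|)}$. On the two outer unit intervals we use H\"older's inequality. On $(-a+1,a-1)$ we integrate by parts against the periodic primitive of $u$. The result is $D(u)=D(h_*,u)\leq C\sqrt a\,\|u\|_{L^4(0,1)}\leq CD(u)^{1/2}$, so $D(u)$ is bounded.
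\end{proof}

\section{Infinite radius --- the resonances}\label{s:res}

Fix $n\geq1$, write $\nu=\nu_n$, and consider $J_\delta=(-\delta/2,n+\delta/2)$ for small $\delta$ of either sign. As $\delta\to0$, the two endpoints collide modulo $1$.

\subsection{Folding the resonant chain}

Let $\BB=\{z\in\HH:|z|<\frac14\}$, and put $u_j(z)=u(j+z)$ for $z\in\BB$ and $0\leq j\leq n+1$. On the diameter of $\BB$, the condition $u\in\D_{J_\delta}$ reads
\[
u_1=\dots=u_n,\qquad u_0=u_1\ \text{ for }x>-\delta/2,\qquad u_n=u_{n+1}\ \text{ for }x<\delta/2.
\]
The remaining constraints do not involve these diameters and do not depend on $\delta$.

In $\R^{n+2}$, let $\mathbf1=(1,\dots,1)$, let $e_j'=e_j-\mathbf1/(n+2)$, and let $E$ be the plane spanned by $e_0'$ and $e_{n+1}'$. Decompose $(u_j)=v+v^\perp$ with $v\in E$ and $v^\perp\in E^\perp$; the Dirichlet integral splits accordingly. The first constraint says $v^\perp\in\R\mathbf1$. When it holds, $v=(u_0-u_1)e_0'+(u_{n+1}-u_n)e_{n+1}'$. Now
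\[
|e_0'|^2=|e_{n+1}'|^2=\frac{n+1}{n+2},\qquad e_0'\cdot e_{n+1}'=-\frac1{n+2},
\]
so the angle between $e_{n+1}'$ and $-e_0'$ is $\pi\nu$. We identify $E$ isometrically with $\C$ so that these two vectors have arguments $0$ and $\pi\nu$. The other two constraints become
\begin{equation}\label{e:lines}
v\in\R\ \text{ for }x>\tfrac{|\delta|}2,\qquad v\in\rme^{\rmi\pi\nu}\R\ \text{ for }x<-\tfrac{|\delta|}2,\qquad
\begin{cases}v=0&(\delta>0)\\v\text{ free}&(\delta<0)\end{cases}\ \text{ for }|x|<\tfrac{|\delta|}2.
\end{equation}

Consider a function $v\in H^1((0,\pi),\C)$ with $v(0)\in\R$ and $v(\pi)\in\rme^{\rmi\pi\nu}\R$. Then $\rme^{-\rmi\nu\theta}v(\theta)$ extends by Schwarz reflection to a $2\pi$-periodic $H^1$-function with real Fourier coefficients. Hence
\begin{equation}\label{e:modes}
v=\sum_{\gamma\in\nu+\Z}c_\gamma\rme^{\rmi\gamma\theta},\quad c_\gamma\in\R,\qquad\int_0^\pi|v|^2=\pi\sum c_\gamma^2,\qquad\int_0^\pi|v'|^2=\pi\sum\gamma^2c_\gamma^2.
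\end{equation}
The expansion and the first identity extend to all of $L^2$. Fix $r_0=\frac1{10}$. For $u\in\D_{J_0}$, let $c_\gamma(u)$ be the coefficients of $v$ on $|z|=r_0$. Given these coefficients, the minimum of $\frac1\pi\int_{|z|<r_0}|\nabla v|^2$ is $\sum|\gamma|c_\gamma^2$, and it is attained by
\begin{equation}\label{e:harm}
v(r\rme^{\rmi\theta})=\sum_\gamma c_\gamma\,(r/r_0)^{|\gamma|}\rme^{\rmi\gamma\theta}.
\end{equation}
In particular, $\sum|\gamma|c_\gamma(u)^2\leq D(u)$.

\subsection{A convergent expansion}

Introduce
\[
t=\frac{|\delta|}{4r_0},\qquad X=\sgn(\delta)\,t^{2\nu},\qquad Y=\sgn(\delta)\,t^{2-2\nu},\qquad\text{so that }XY=t^2.
\]

\begin{proposition}[Expansion at a resonance]\label{p:res}
For each polynomial $f$ there is a function $G_f$, real analytic near $(0,0)\in\R^2$, such that $B_{J_\delta}(f,f)=G_f(X,Y)$ for all small $\delta$. Let $u^f$ be the minimizer in \eqref{e:hom} for $\delta=0$. If $c_\nu(u^f)=0$, then $G_f(\cdot,0)$ is constant. If $c_{\nu-1}(u^f)=0$, then $G_f(0,\cdot)$ is constant.
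\end{proposition}
\begin{proof}
Let $\eps=r_0t=|\delta|/4$. Let $\zeta_0$ be a smooth radial cutoff equal to $1$ for $|Z|\leq r_0$ and to $0$ for $|Z|\geq2r_0$, and set
\[
\Psi(Z)=Z+\eps^2\zeta_0(Z)/Z.
\]
This is the Joukowski map for $|Z|\leq r_0$, and it is $C^1$-close to the identity for $|Z|\geq r_0$. For small $\eps$ it maps $\BB\cap\{|Z|>\eps\}$ diffeomorphically onto $\BB$. It sends the half-circle $|Z|=\eps$ to $[-\frac{|\delta|}2,\frac{|\delta|}2]$, and the two real segments to the rest of the diameter. We replace $v$ by $v\circ\Psi$ and leave $v^\perp$ unchanged. By \eqref{e:lines}, the new $v$ is real on the positive axis and lies in $\rme^{\rmi\pi\nu}\R$ on the negative axis. On $|Z|=\eps$ it vanishes if $\delta>0$ and is free if $\delta<0$. By conformal invariance, the Dirichlet integrand changes only on $r_0<|Z|<2r_0$. There it becomes $\nabla v\cdot\mathcal A(\eps^2)\nabla v$, where the matrix function $\mathcal A$ is analytic in $\eps^2$ and $\mathcal A(0)=I$.

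Call the restriction of $v$ to $|Z|<r_0$ the inner part of $u$. Call everything else the outer part: $v$ on $|Z|>r_0$, $v^\perp$ on $\BB$, and $u$ outside the half-discs $j+\BB$. Since $\Psi$ is the identity near $|Z|=\frac14$, the set of possible outer parts is the same for all small $\delta$, including $\delta=0$. The functional $\ell$ depends only on the outer part.

We fix the outer part and minimize over the inner part. Writing $v=\sum g_\gamma(r)\rme^{\rmi\gamma\theta}$ and using \eqref{e:modes}, we must minimize $\int_\eps^{r_0}(g_\gamma'^2+\gamma^2g_\gamma^2/r^2)\,r\rmd r$ for each $\gamma$. Here $g_\gamma(r_0)=c_\gamma$, and $g_\gamma(\eps)$ is zero or free. The two minima are $|\gamma|c_\gamma^2\coth(|\gamma|\log\frac1t)$ and $|\gamma|c_\gamma^2\tanh(|\gamma|\log\frac1t)$. In both cases they equal
\[
|\gamma|c_\gamma^2+|\gamma|\frac{2T_\gamma}{1-T_\gamma}c_\gamma^2,\qquad T_\gamma=\sgn(\delta)\,t^{2|\gamma|}.
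\]
The first term is the corresponding minimum for $\delta=0$. Moreover,
\begin{equation}\label{e:T}
T_{\nu+l}=X(XY)^l,\qquad T_{\nu-1-l}=Y(XY)^l,\qquad l\geq0.
\end{equation}
It follows that
\begin{equation}\label{e:G}
B_{J_\delta}(f,f)=D(\phi_f)+\min_{u\in\D_{J_0}}\big(Q_{X,Y}(u)+2\ell(u)\big),
\end{equation}
where
\[
Q_{X,Y}(u)=D(u)+\sum_\gamma|\gamma|\frac{2T_\gamma}{1-T_\gamma}c_\gamma(u)^2+\frac1\pi\int_{\BB\cap\{r_0<|Z|<2r_0\}}\nabla v\cdot\big(\mathcal A(r_0^2XY)-I\big)\nabla v.
\]
Indeed, minimizing over the inner part on either side of \eqref{e:G} produces the same functional of the outer part.

We now regard $X$ and $Y$ as independent variables, with $T_\gamma$ defined by \eqref{e:T}. Because $\sum|\gamma|c_\gamma(u)^2\leq D(u)$, the forms $Q_{X,Y}$ are bounded on $\D_{J_0}$ and analytic in $(X,Y)$ in operator norm, with $Q_{0,0}=D$. They are therefore coercive near $(0,0)$, and the right-hand side of \eqref{e:G} defines an analytic function $G_f$.

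Finally, $Q_{X,0}-D$ is a multiple of $c_\nu^2$. If $c_\nu(u^f)=0$, then $u^f$ remains the critical point for $Q_{X,0}$, with the same value. The same argument applies to $Q_{0,Y}$ and $c_{\nu-1}$.
\end{proof}

\subsection{Symmetry and the leading coefficient}

It remains to show that the coefficient of $X$ in the mass does not vanish. We deduce this from \eqref{e:cs}, by comparing the even and the odd problem.

\begin{proof}[Proof of Theorem \ref{t:2}]
With $2\mu=n+\delta$, property (B1) gives $B_{ij}(\mu)=B_{J_\delta}\big((x-\frac n2)^i,(x-\frac n2)^j\big)$. By Proposition~\ref{p:res} and polarization, the $B_{ij}$ are continuous at $2\mu=n$. By Proposition~\ref{p:an} and Lemma~\ref{l:mom}, they are analytic for $2\mu\notin\Z$, with $\dot\tau>0$ there. In view of Proposition~\ref{p:lim}, $\mu\mapsto\kappa=1/\tau$ is a decreasing homeomorphism of $(0,\infty)$, and $\lambda=8\pi^2\tau=\pi^2(2\mu+1)^2+\rmO(1)$. Proposition~\ref{p:posinf} and Lemma~\ref{l:min} now give (i). They also show that the second moment of the minimizer is $\chi=B_{02}/\tau$. Then \eqref{e:Fprime} and \eqref{e:chi} give analyticity and \eqref{e:id} away from the $\kappa_n$.

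Next let $\delta=0$, and consider
\[
f=1,\quad q=x-\tfrac{n+1}2,\qquad\text{and}\qquad f=x-\tfrac n2,\quad q=\tfrac12\big(x-\tfrac{n+1}2\big)^2.
\]
Under $z\mapsto n+1-\bar z$, both $h_f$ and $\re q$ are odd in the first case and even in the second, up to constants; for $h_f$ this follows from uniqueness. Thus $u_{n+1-j}(-\bar z)=\mp u_j(z)+\text{const}$ on $\BB$, the upper sign referring to $f=1$. Reversing the order of the coordinates swaps $e_0'$ and $e_{n+1}'$, so it acts on $E=\C$ as $v\mapsto-\rme^{\rmi\pi\nu}\bar v$. Hence
\[
v(r\rme^{\rmi\theta})=\pm\rme^{\rmi\pi\nu}\,\overline{v(r\rme^{\rmi(\pi-\theta)})},\qquad\text{that is,}\qquad c_{\nu+l}=\pm(-1)^lc_{\nu+l}.
\]
So $c_{\nu-1}=0$ in the first case and $c_\nu=0$ in the second. By Proposition~\ref{p:res} there are analytic functions $\Gamma_0$ and $\Gamma_1$ with
\[
\tau=\tau(\tfrac n2)+X\,\Gamma_0(X,Y),\qquad B_{11}=B_{11}(\tfrac n2)+Y\,\Gamma_1(X,Y).
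\]
We differentiate for $\delta\neq0$ and use $|Y|\leq|X|$, which holds since $\nu<\frac12$. With a constant $c>0$, we get
\[
\dot\tau=c\,|\delta|^{2\nu-1}\big(\Gamma_0(0,0)+\rmO(|\delta|^{2\nu})\big),\qquad\dot B_{11}=\rmO(|\delta|^{1-2\nu}).
\]
The inequality $\dot\tau\dot B_{11}\geq\tau^2$, together with $\dot\tau>0$, forces $\Gamma_0(0,0)>0$.

Therefore $s=\kappa-\kappa_n$ satisfies, for some $C>0$,
\[
s=-C\sgn(\delta)|\delta|^{2\nu}\big(1+\rmO(|\delta|^{2\nu})\big),\qquad\frac{\rmd s}{\rmd\delta}=-2\nu C|\delta|^{2\nu-1}\big(1+\rmO(|\delta|^{2\nu})\big).
\]
Inverting gives the formula for $\mu'$ in (iii). In particular $\mu'\to0$ at $\kappa_n$, so $\mu\in C^1$. The functions $\chi$ and $B_{11}$ are continuous at $\kappa_n$, and their derivatives \eqref{e:chi} extend continuously. Hence $\F\in C^3$ and \eqref{e:id} holds everywhere. This completes (ii) and (iii).

For (iv), take $\delta=0$ and $f=1$. Since $\Gamma_0(0,0)\neq0$, Proposition~\ref{p:res} shows that $c_\nu\neq0$. Testing \eqref{e:mult} near $(0,r_0)$ gives $\omega=\frac1\pi\partial_yh_1$ on that interval. There we have $h_1=\re q+\bar u+v\cdot e_0'$, where $\bar u$ is the average of the $u_j$. Both $\re q$ and $\bar u$ satisfy a Neumann condition, the latter because the same test function may be added to all the $u_j$. By \eqref{e:harm},
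\[
\partial_yv(x)=\rmi\,\nu c_\nu r_0^{-\nu}x^{\nu-1}\big(1+\mathrm o(1)\big)\qquad\text{as }x\downarrow0.
\]
The Euclidean inner product of $\rmi$ with $e_0'$ is $-|e_0'|\sin\pi\nu\neq0$. So $\omega$ is asymptotic to a nonzero multiple of $x^{\nu-1}$, and the multiple is positive because $\omega\geq0$. The other endpoint follows by symmetry.
\end{proof}

\section{Discussion}

We established the phase diagram of the planar model at all couplings and all radii. The support is always one interval, because the kernel is a quotient of two generators that obey maximum principles. The free energy is analytic as long as the endpoints can be moved without disturbing the singularities of the kernel. At a resonance, the exponent is set by the angle between two lines in $\R^{n+2}$. Several questions remain.

\paragraph{Amplitudes.}
We showed that $A_n$ is positive and takes the same value on both sides of the transition, but we did not compute it. Its behavior for large $n$ should be compared with the strong-coupling expansion in \cite{RWZ}.

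\paragraph{Crossover at large radius.}
For large but finite $m$, the singularities of $k_\infty$ are smoothed on the scale $1/m$. This suggests that the $n$-th transition is rounded over a window $|\kappa-\kappa_n|\sim m^{-2\nu_n}$. We have not proved this.

\paragraph{Finite $N$ and instantons.}
Our results concern the variational limit of \eqref{e:Z}. They say nothing about corrections in $1/N$ near a threshold. Nor do they justify the omission of the instanton factor, for which evidence is given in \cite{RZ2}.

\end{document}
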